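# Consistent Gauges for Interacting Dust Shells in Effective Quantum Gravity: Timelike Shocks and an Obstruction at Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consistent gauges have been constructed for an isolated thin dust shell in generally covariant effective gravity. The shocks produced by shell crossing, however, absorb the surrounding dust and collide with one another. We treat both interactions in the covariant Hamiltonian models with undeformed constraint algebra. The outcome is governed by the function $h(r,M)$ that expresses $|\nabla r|^2$ through the areal radius and the mass. We derive a collision law that thin limits of smooth solutions must obey, and prove that a consistent gauge exists across all such collisions if and only if $h$ is affine in $M$. General relativity and the Bardeen model have this property. In the Hayward and loop quantum models, mergers leave a conical defect that no lapse and shift can remove. We also prove that if $h$ is convex in $M$, with a growth bound satisfied by all these models, an absorbing shock cannot become null and two colliding shocks have a unique timelike merger. An exact solution shows that convexity cannot be dropped.

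## I. Introduction

Effective models of quantum gravity provide many nonsingular black-hole geometries, and dust collapse is the simplest way to ask how they form. Inhomogeneous dust develops shell-crossing singularities. If the dust sticks, the evolution continues with a shock, that is, a thin shell which gains mass from both sides and may merge with other shocks.

Qu and Zhang [1] observed that a Hamiltonian treatment needs a gauge in which the metric is continuous across the shell. They derived the resulting conditions on the lapse and shift for an isolated shell, evolved the Bardeen model numerically, and excluded the Painlevé–Gullstrand (PG) and Schwarzschild gauges. They left open the interaction with surrounding dust, and whether the spacelike shocks reported in [2] are physical.

Several related results are known. Bueno *et al.* [3] extended the Israel conditions [4] to a single shell in any two-dimensional Horndeski theory, leaving multi-shell crossings for future work. In general relativity (GR), Smith [5] proved that shocks form at nondegenerate shell crossings and continued the evolution through mergers. Bobula and Fazzini [6] studied an accreting shell in a loop-inspired model. Collisions are usually treated by assuming that there is no conical singularity [7, 8], also beyond GR [9]. The closest precedent for our collision result is due to Gravanis and Willison [10]. They found that, under this assumption, a collision in Lovelock gravity can require a stress tensor on the collision surface.

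Our goal is to decide when interacting shocks admit a consistent gauge and when they stay timelike. We prove three results.

1. In convex models an absorbing shock cannot become null while the geometry on its two sides is regular (Theorem 1).
2. Every dust collision admits a consistent gauge if and only if $\partial_M^2h\equiv0$ (Theorem 2). The failure found in [1] concerns particular gauges, whereas this obstruction concerns all of them.
3. In convex models two colliding shocks have exactly one merger, and its defect is an explicit integral of $\partial_M^2h$ (Theorem 3).

The method is to resolve the interior of a shock using rest mass as the coordinate. The shock then becomes a geodesic segment of an auxiliary two-dimensional metric, and a collision becomes a closed polygon. The curvature enclosed by the polygon obstructs the gauge.

Section II introduces the models. Section III derives the jump and gauge conditions, and Sec. IV solves the dynamics of one shock. Collisions are treated in Sec. V and examples in Sec. VI. We conclude in Sec. VII.

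## II. Preliminary

### A. Phase-space structure

We use the phase space of [1], with $\{K_1(x),E^1(y)\}=2\delta(x,y)$, $\{K_2(x),E^2(y)\}=\delta(x,y)$ and $H_x=E^2\partial_xK_2-\frac12K_1\partial_xE^1$. Set

$$r=\sqrt{E^1},\qquad \Lambda=E^2/r,\qquad K=K_2,\qquad W=\partial_xr/\Lambda .$$

The spacetime metric is $g+r^2d\Omega^2$, where

$$g=-N^2dt^2+\Lambda^2(dx+N^xdt)^2. \tag{1}$$

The covariant Hamiltonian constraints with undeformed algebra [11, 12] are

$$H=-\Lambda(M_r-Q)-M_KK_1-\frac{M_W}{W}\partial_xW,\qquad M_K=rU,\qquad U^2=W^2-h. \tag{2}$$

The mass function $M(r,K,W)$ is smooth and even in $W$. The smooth functions $h(r,M)$ and $Q(r,M)$ specify the model, and subscripts denote partial derivatives with respect to the listed arguments. Equation (2) is Eqs. (5)–(6) of [12] with $\mu=1$, $\mathcal Z=-4h$ and $Q=-2r\mathcal R$. We abbreviate

$$\beta=\tfrac12h_M,\qquad c=Q_M,\qquad \phi=\tfrac12h_r+Q\beta-ch. \tag{3}$$

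For $Q=0$ the vacuum metric is $g=-h\,dt^2+dr^2/h$. The Bardeen, Hayward and loop quantum [13] models have $Q=0$ and

$$h_{\rm B}=1-\frac{2Mr^2}{(r^2+\zeta^2)^{3/2}},\qquad h_{\rm H}=1-\frac{2Mr^2}{r^3+2\zeta^2M},\qquad h_{\rm L}=1-\frac{2M}{r}+\frac{\alpha M^2}{r^4}. \tag{4}$$

We call a model *convex* if, on each compact interval of $r>0$, there is a constant $C$ such that for all $M$

$$0\le\beta_M\le C,\qquad |\beta_r|\le C(|\beta|+\beta_M). \tag{5}$$

GR and $h_{\rm B}$ are convex. So is $h_{\rm L}$ for $\alpha>0$, since $\beta_M=\alpha/r^4$ and $\beta_r=-4\beta/r-3/r^2$. The function $h_{\rm H}$ satisfies (5) for $M\ge0$. We extend it to $M<0$ preserving (5) and $\beta<0$. By (10) below, shocks between nonnegative masses never probe the extension.

### B. Assumptions on the matter

Matter couples only to the metric and has no angular stress. Hence $\tau_{ab}=4\pi r^2T_{ab}$ is a conserved tensor for $g$. In the orthonormal frame $e_0=N^{-1}(\partial_t-N^x\partial_x)$, $e_1=\Lambda^{-1}\partial_x$, we write $\epsilon=\tau^{00}$, $j=\tau^{01}$ and $p=\tau^{11}$. A radial stress is allowed inside a thin layer, since it holds the layer together.

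Appendix A shows that the constraints and Hamilton's equations give $U=e_0r$, $|\nabla r|^2=h$, and

$$\nabla_a\nabla_br=\phi g_{ab}+c\nabla_ar\nabla_br+\beta S_{ab},\qquad \nabla_aM=Q\nabla_ar+S_{ab}\nabla^br, \tag{6}$$

where $S_{ab}=\tau_{ab}-g_{ab}\operatorname{tr}\tau$. For $\beta\ne0$ these are the effective Einstein equations of [12, 14]. The form (6) also holds where $\beta$ vanishes. With $a=e_1\ln N$ and $\kappa=\nabla\cdot e_0$, the components are

$$\begin{aligned}
e_1W-\kappa U&=\phi+cW^2+\beta\epsilon, & e_1M&=(Q+\epsilon)W+jU,\\
e_0U-aW&=-\phi+cU^2+\beta p, & e_0M&=(Q-p)U-jW,\\
e_1U-\kappa W&=e_0W-aU=cUW-\beta j.
\end{aligned} \tag{7}$$

We assume that $\nabla r\neq0$ on a dense set. The scalar curvature of $g$ is then (Appendix B)

$$\tfrac12R=c\phi-\phi_r-Q\phi_M+\phi_M\operatorname{tr}\tau+c_M\tau^{ab}\nabla_ar\nabla_br-\beta_M(j^2-\epsilon p). \tag{8}$$

The last term is quadratic in the matter. It is absent in GR and in the Bardeen model, and it is the source of the effects found below.

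## III. The equations constraining the choice of gauge

### A. The jump condition

Consider smooth solutions labelled by a thickness $\delta$, written in Gaussian coordinates $g=-N^2ds^2+dz^2$, with $|z|\le\delta$ and $N(s,0)=1$. We say that they form a *thin layer* as $\delta\to0$ if:

- $\epsilon\ge0$ and $\int\epsilon\,dz\to m(s)>0$;
- $r,1/r,M,U,W,a,j,p$ and $\partial_sj$ are uniformly bounded;
- the values at $z=\pm\delta$ converge to those along a timelike curve in each of two smooth solutions, the inner side $(-)$ and the outer side $(+)$.

In these coordinates $\kappa=0$ and $-R/2=\partial_za+a^2$. Conservation reads $e_0\epsilon+\partial_zj+2aj=0$ and $e_0j+\partial_zp+a(\epsilon+p)=0$. Equations (7) and (8) therefore show that $r$ and $U$ vary by $O(\delta)$ across the layer, and that

$$\partial_z(M,W,p,a)=\epsilon\,\big(W,\ \beta,\ -a,\ \phi_M-c_MU^2-\beta_Mp\big)+O(1). \tag{9}$$

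Introduce the rest mass coordinate $\sigma=\int_{-\delta}^z\epsilon\,dz$. The remainder in (9) integrates to $O(\delta)$. By Grönwall's inequality for the measure $\epsilon\,dz$, the fields converge to a solution of the autonomous system in $\sigma$ defined by the bracket. Put $\Pi=p-Q$ and use $\phi_M=\beta_r+Q\beta_M-c\beta-c_Mh$. Integrating the energy equation as well, we obtain the following.

**Proposition 1.** In the limit the two curves share the proper time $s$, the radius $r$ and $U=\dot r$. On $0\le\sigma\le m$, with primes denoting $\partial_\sigma$,

$$M''=\beta(r,M),\qquad (M,M')\big|_{\rm ends}=(M_\pm,W_\pm), \tag{10}$$

$$\Pi''=\beta_M\Pi-\beta_r,\qquad (\Pi,\Pi')\big|_{\rm ends}=(p_\pm-Q_\pm,\,-a_\pm-c_\pm W_\pm), \tag{11}$$

$$\dot m=j_--j_+ . \tag{12}$$

The ends $\sigma=0,m$ correspond to $-,+$. All components refer to the rest frame of the shock, and $a_\pm$ are its accelerations in the two sides.

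We define a *shock* to be a solution of these conditions. We call $M(\sigma)$ its *profile* and write $W=M'$ along it, so that $W^2-h=U^2$ for every $\sigma$. If $\beta\ne0$, Eq. (10) integrates to $m=\int dW/\beta$, a condition of the kind obtained in [3]. The form (10) remains regular when $\beta$ changes sign inside the shell, as it does for $h_{\rm L}$.

### B. Consistent gauges

A *consistent gauge* is a chart in which $N>0$, $\Lambda>0$, $N^x$ and $r$ are Lipschitz continuous. In each smooth region it must be related to smooth coordinates by a $C^1$, piecewise smooth diffeomorphism, up to the shocks. No regularity of this diffeomorphism is required at a collision event. The definition includes the gauges of [1].

Let the shock be $x=\mathfrak x(t)$. Its rapidity $\theta$ relative to $e_0$ satisfies $\tanh\theta=\Lambda(N^x+\dot{\mathfrak x})/N$, where $\dot{\mathfrak x}=d\mathfrak x/dt$. The jump of $\nabla r$ is $[W]=W_+-W_-$ times the unit normal, and the acceleration is $d\theta/ds+\cosh\theta\,e_1\ln N+\kappa\sinh\theta$. Hence

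$$[e_1r]=[W]\cosh\theta,\qquad [e_0r]=-[W]\sinh\theta,\qquad \cosh\theta\,[e_1\ln N]+\sinh\theta\,[\kappa]=a_+-a_- . \tag{13}$$

The right-hand sides are given by (10) and (11). These equations extend the gauge conditions of [1] to all models (2) and to surrounding matter.

The first equation excludes any gauge with $r=x$, such as PG, unless $[W]=\int\beta\,d\sigma$ vanishes. On the other hand, Gaussian coordinates built on the two sides have $\Lambda=1$ and $N^x=0$, with $N=1$ on the shock. A single shock thus always admits a consistent gauge.

## IV. Solving the dynamics

### A. Existence and uniqueness

**Proposition 2.** Take initial data with common $r$ and $U$ that satisfy (10). Suppose that $\psi''=\beta_M\psi$ has no nonzero solution vanishing at both ends, as is the case when $\beta_M\ge0$. Then the data determine a unique shock for a short time.

*Proof.* A state consists of $m$, and of a point and a unit velocity in each side. Given a state, solve (10) from the inner data. Then solve (11) with its boundary values of $\Pi$, evaluating $Q$, $c$ and $W$ on this profile, and read off $a_\pm$ from $\Pi'$. With (12) this defines a smooth ordinary differential equation, which every shock must satisfy.

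It remains to show that the matching is preserved. By (7), along either curve,

$$\begin{aligned}
\dot r&=U, & \dot M&=(Q-p)U-jW,\\
\dot W&=(a+cW)U-\beta j,\quad & \dot U&=(a+cW)W-\tfrac12h_r+\beta(p-Q).
\end{aligned} \tag{14}$$

On the profile we have $\partial_sM=-U\Pi-j_-W$. Indeed, both sides solve $f''=\beta_Mf+U\beta_r$, and by (14) they have the same data at $\sigma=0$. Moreover, $-\Pi'W-\frac12h_r+\beta\Pi$ is independent of $\sigma$ by (10) and (11), and it equals $\dot U_-$ at $\sigma=0$.

Using (12), it follows that $(r_-,M(m),W(m),U_-)$ solves (14) with the outer coefficients $a_+,j_+,p_+$. The outer values solve the same system with the same initial data, so the two coincide. ∎

### B. The shock remains timelike

Let each side carry a time function and contain dust or vacuum, so that $\tau^{ab}=\rho v^av^b$ with $\rho\ge0$. Where $\rho=0$, the unit field $v$ is continued smoothly. If $\eta_\pm$ is the rapidity of the shock relative to $v$, then

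$$j=-\rho\sinh\eta\cosh\eta,\qquad p=\rho\sinh^2\eta .$$

The shock is *absorbing* if $j_-\ge0\ge j_+$. It approaches a null direction precisely when one of the $\eta_\pm$ is unbounded.

**Theorem 1.** In a convex model, let an absorbing shock, defined for $0\le s<s_*$, stay in a compact subset of each side. Then $\eta_\pm$ and $m$ are bounded, $s_*$ is finite, and the solution extends beyond $s_*$ as a timelike shock.

*Proof.* Put $\chi=\cosh\eta_-+\cosh\eta_+$. A time function grows at least at a constant times $\cosh\eta$ along the shock, so $\int\chi\,ds<\infty$. Also $|W_\pm|\le C\chi$ and $m\ge m(0)$. Constants below depend only on the model, the compact sets and $m(0)$.

Let $\psi_-$ and $\psi_+$ solve $\psi''=\beta_M\psi$ with end values $(1,0)$ and $(0,1)$, and let $\psi=\psi_-+\psi_+$. These functions are convex and lie in $[0,1]$. Define

$$b=\psi_+'(0)=-\psi_-'(m),\qquad b_+=\psi'(m),\qquad b_-=-\psi'(0).$$

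The two expressions for $b$ agree because the Wronskian is constant. Convexity gives $0<b\le1/m$ and $b_\pm\ge0$. Integrating $(\psi'^2)'=\beta_M(\psi^2)'$ from the minimum of $\psi$ gives $b_\pm^2\le\sup\beta_M$. Green's identity applied to (11) yields

$$\begin{aligned}
-\Pi'(m)&=b(\Pi_--\Pi_+)-b_+\Pi_++\textstyle\int\psi_+\beta_r\,d\sigma,\\
-\Pi'(0)&=b(\Pi_--\Pi_+)+b_-\Pi_--\textstyle\int\psi_-\beta_r\,d\sigma .
\end{aligned} \tag{15}$$

We next bound the integrals independently of $m$. Since $W''=\beta_MW$, the function $|W|$ is convex. Therefore

$$\int|\beta|\,d\sigma=\int|W'|\,d\sigma\le|W_-|+|W_+| .$$

Furthermore $\int\psi\beta_M\,d\sigma=b_++b_-$. By (5), both integrals in (15) are $O(\chi)$. The connection of the dust frame gives $\dot\eta_\pm=a_\pm+O(\chi)$, so

$$\dot\eta_+=b(p_--p_+)-b_+p_++O(\chi),\qquad \dot\eta_-=b(p_--p_+)+b_-p_-+O(\chi). \tag{16}$$

Now let $\Theta=\max(\eta_+,0)+\max(-\eta_-,0)$. Absorption implies $p_+=0$ when $\eta_+\le0$, and $p_-=0$ when $\eta_-\ge0$. If both terms of $\Theta$ are positive, the terms containing $b$ cancel in $\dot\Theta$, and the other pressure terms are nonpositive. If only one is positive, the opposite pressure vanishes and the remaining pressure terms are again nonpositive. Thus $\dot\Theta\le C\chi$ almost everywhere, and $\Theta$ is bounded.

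It follows that $p_\pm$ and $j_\pm$ are bounded. Then (12) bounds $m$, and (16) gives $|\dot\eta_\pm|\le C\chi$, which bounds $\eta_\pm$. The state stays in a compact set on which the equation of Proposition 2 is smooth, so the solution extends. ∎

The terms $b_\pm p_\pm$ grow like $\sinh^2\eta_\pm$ and could drive a blow-up. Convexity gives them the sign of a friction force.

## V. Collisions

### A. The collision law

Suppose that finitely many shocks end at an event $q$ and finitely many begin there, at least one of each. They are smooth up to $q$ and divide a neighborhood of it into wedges. Each wedge is part of a smooth solution that extends past $q$. We denote the innermost and outermost wedges by $L$ and $R$.

We assume $W>U$ on every profile at $q$. This says that ingoing light rays contract, as they do outside a black hole and in its trapped region. The other cases in which one null expansion has a fixed sign follow by reflection or time reversal.

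On a profile define $y=\ln(W-U)$ and $dV=e^{-y}d\sigma$. Since $W+U=he^{-y}$, Eq. (10) is equivalent to

$$\frac{dM}{dV}=\tfrac12\big(e^{2y}+h\big),\qquad \frac{dy}{dV}=\beta . \tag{17}$$

Conversely, $U=\frac12(he^{-y}-e^y)$ is constant along any solution of (17), which therefore defines a profile with $m=\int e^ydV$. An outward boost of the shock by $\theta$ lowers $y$ by $\theta$. Thus, within one wedge, differences of $y$ at $q$ are relative rapidities.

Equations (17) describe the spacelike geodesics, with arclength $\sigma$, of

$$\hat g=-h(r,M)\,dV^2+2\,dV\,dM\qquad(r\text{ fixed}). \tag{18}$$

This auxiliary metric has scalar curvature $-2\beta_M$. Let $\Delta_i=\int_0^{m_i}e^{-y}d\sigma$ be the extent in $V$ of the $i$-th profile.

To find the collision law, consider a smooth solution and the ingoing null vector $\ell=(e_0-e_1)/(W-U)$. It satisfies $\ell(r)=-1$. In two dimensions $\nabla_a\ell_b=k_a\ell_b$ for some covector $k_a$. Differentiating $\ell(r)=-1$ and using (6) gives

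$$k_a=\phi\ell_a-c\nabla_ar+\beta S_{ab}\ell^b .$$

By the Cayley–Hamilton identity, $S_{ac}\tau^c{}_b=-(j^2-\epsilon p)g_{ab}$. Since $\ell$ is null, the current $J^a=-\tau^{ab}\ell_b$ obeys

$$\nabla_aJ^a=-\phi\,\tau(\ell,\ell)+c\,\tau(\ell,\nabla r). \tag{19}$$

The term quadratic in $\tau$ has cancelled, so (19) has a limit when thin layers overlap.

**Proposition 3.** Let smooth solutions converge to the configuration away from $q$, smoothly in the wedges and as thin layers at the shocks. Suppose that near $q$ they have $W>U$, with $r,1/r,M$ bounded. Suppose also that no stress concentrates at the event itself, in the sense that

$$\lim_{\lambda\to0}\limsup_{\delta\to0}\int_{D_\lambda}\big(|\tau(\ell,\ell)|+|\tau(\ell,\nabla r)|\big)\,dA=0$$

for discs $D_\lambda$ shrinking to $q$. Then

$$\sum_{\rm in}\Delta_i=\sum_{\rm out}\Delta_i . \tag{20}$$

*Proof.* Integrate (19) over $D_\lambda$, choosing its boundary to cross each layer along a line of constant $s$. The flux through such a segment is $\int e^{-y}(\epsilon+j)\,dz$, which tends to $\Delta_i$ as $\delta\to0$ and then $\lambda\to0$. The rest of the boundary carries a bounded flux density and shrinks to a point. The bulk integral vanishes by hypothesis. ∎

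The last hypothesis only asks that the energy stay bounded while the duration of the collision tends to zero. Nothing is assumed about how the layers interact.

We call a configuration satisfying (20) a *dust collision*. The chains of incoming and outgoing profiles both run from $M_L$ to $M_R$. Equation (20) therefore says that they close to a polygon in the metric (18).

### B. The gauge at a collision

Define the *defect* of the collision by

$$\omega=\sum_{\rm out}[y]_i-\sum_{\rm in}[y]_i=\sum_{\rm out}\int\beta\,dV-\sum_{\rm in}\int\beta\,dV . \tag{21}$$

It is the net boost accumulated on going once around $q$. The rule of [8] amounts to imposing $\omega=0$.

**Proposition 4.** A consistent gauge exists in a neighborhood of $q$ if and only if $\omega=0$.

*Proof.* Suppose a consistent gauge exists. Its frame $(e_0,e_1)$ is continuous across the shocks and has a bounded connection. In a wedge $A$, let $\vartheta$ be the boost between this frame and a frame that is smooth up to $q$. The form $d\vartheta$ is the difference of the two connections. Along a causal curve in $A$, the change of $\vartheta$ is therefore at most $C(|\Delta t|+|\Delta t_A|)$, where $t_A$ is a smooth time function of the wedge.

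Hence $\vartheta$ has a limit at $q$ along each of the two shocks bounding $A$. The limits agree, because these shocks can be joined by causal curves in $A$ arbitrarily close to $q$. Each shock thus has a limiting rapidity $\theta_i$ relative to $e_0$, and its value of $y$ in $A$ is $\gamma_A-\theta_i$, with $\gamma_A$ depending only on the wedge. Both sums in (21) telescope to $\gamma_R-\gamma_L$, so $\omega=0$.

Conversely, choose in each wedge smooth null coordinates $(\xi_A,\bar\xi_A)$ that vanish at $q$ and increase to the future, with $\xi_A$ constant on outgoing rays. Extend $\xi=\xi_L$ along outgoing rays and $\bar\xi=\bar\xi_R$ along ingoing rays. Rays with $\xi<0$ cross all incoming shocks, and rays with $\xi>0$ cross all outgoing shocks.

At $q$, a shock bounding $A$ has $d\xi_A/ds=C_Ae^{y}$, with $C_A$ depending only on the wedge. The chain rule gives

$$\frac{d\xi_R}{d\xi}(0^-)=\frac{C_R}{C_L}\exp\sum_{\rm in}[y]_i,\qquad \frac{d\xi_R}{d\xi}(0^+)=\frac{C_R}{C_L}\exp\sum_{\rm out}[y]_i .$$

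The same holds for $\bar\xi$ with $L$ and $R$ exchanged. If $\omega=0$, all transition functions are $C^1$ and piecewise smooth. Then $g=-e^{2\Psi}d\xi\,d\bar\xi$ with $\Psi$ Lipschitz in each wedge.

On a shock, $e^{2\Psi}(d\xi/ds)(d\bar\xi/ds)=1$ from both sides, so $\Psi$ is continuous there. The chart $t=(\xi+\bar\xi)/2$, $x=(\bar\xi-\xi)/2$ is therefore consistent, with $N=\Lambda=e^\Psi$ and $N^x=0$. ∎

### C. Mergers

In a merger, an inner shock 1 and an outer shock 2 meet with relative rapidity $\eta=y_{2-}-y_{1+}>0$ and form a single shock 3. The incoming profiles join to a broken solution $\bar M(V)$ of (17) on $[0,\Delta]$, where $\Delta=\Delta_1+\Delta_2$. Along it, $y$ jumps upward by $\eta$ at $V=\Delta_1$. By (20), the outgoing profile $M_3(V)$ is an unbroken solution with the same endpoints. Equation (21) becomes

$$\omega=\int_0^\Delta dV\int_{\bar M(V)}^{M_3(V)}\beta_M\,dM . \tag{22}$$

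**Theorem 2.** Every dust collision of a model admits a consistent gauge if and only if $h$ is affine in $M$. If $\beta_M(r_0,M_0)\ne0$, light shells with $M_L=M_0$ merging at $r_0$ have

$$\omega=\tfrac12\beta_M(r_0,M_0)\,m_1m_2\sinh\eta+O\big((m_1+m_2)^3\big), \tag{23}$$

at fixed velocities and fixed mass ratio.

*Proof.* If $\beta_M\equiv0$, then $\beta$ is the same constant on all profiles at $q$. Equations (20) and (21) give $\omega=0$, and Proposition 4 applies.

Otherwise take vacuum wedges, fix $y_{1-}=y_1$ and $\eta>0$, and let $m_1,m_2$ be proportional to a small parameter $\lambda$. Rescale $V$ and $M-M_0$ by $\lambda$. At $\lambda=0$ the solutions of (17) are straight lines of slope $\frac12(e^{2y}+h(r_0,M_0))$, which is strictly increasing in $y$. The implicit function theorem therefore gives an outgoing profile for small $\lambda$. All three shocks exist by Proposition 2, whose hypothesis holds for small masses.

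To leading order, the region in (22) is a triangle. With $y_2=y_1+\eta$, its area is

$$\tfrac12\Delta_1\Delta_2\cdot\tfrac12\big(e^{2y_2}-e^{2y_1}\big)=\tfrac12m_1m_2\sinh\eta .$$

This proves (23). For small $\lambda$ we have $\omega\ne0$, and Proposition 4 excludes every consistent gauge. ∎

In convex models the conclusion holds for arbitrary masses and velocities.

**Theorem 3.** In a convex model, two colliding shocks with $W>U$ have exactly one merger satisfying (20). The outgoing shock is timelike, and it is absorbing at $q$ if the incoming shocks are. Moreover $\omega\ge0$. If $\beta_M>0$, then $\omega>0$, so no merger admits a consistent gauge.

*Proof.* The difference of two solutions of (17) obeys

$$\frac{d\,\delta M}{dV}=f_0\,\delta M+f_1\,\delta y,\qquad \frac{d\,\delta y}{dV}=f_2\,\delta M,\qquad f_1>0,\quad f_2\ge0 .$$

If $\delta M$ and $\delta y$ are nonnegative and not both zero at some point, then afterwards $\delta M>0$ and $\delta y$ is nondecreasing. We call this the comparison property.

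Let $M^z$ be the solution with initial data $(M_L,z)$. Convexity gives $dM/dV\ge h/2\ge-C(1+|M|)$. So $M^z$ either exists on $[0,\Delta]$ or tends to $+\infty$, in which case we set $M^z(\Delta)=+\infty$. The same inequality prevents a large value of $M$ from becoming small again on $[0,\Delta]$. Hence $z\mapsto M^z(\Delta)$ is continuous with values in $(-\infty,+\infty]$. By comparison it is strictly increasing where finite.

Comparison with the broken solution gives $M^z(\Delta)<M_R$ for $z=y_{1-}$, and $M^z(\Delta)>M_R$ for $z=y_{1-}+\eta$. Exactly one $z$ therefore gives $M^z(\Delta)=M_R$, and it lies between these two values. This is the profile $M_3$. Its end values of $y$ are finite and fix a timelike velocity in $L$ and in $R$. Proposition 2 continues the shock.

By comparison, $M_3>\bar M$ on $(0,\Delta_1]$. At the first later contact we have $\delta y\le0$, and $\delta y\ne0$ by uniqueness for (17). A contact before $\Delta$ would then force $M_3(\Delta)<M_R$. Thus $M_3>\bar M$ on $(0,\Delta)$, and (22) gives the claims about $\omega$.

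Finally, we have found $y_{3-}>y_{1-}$ and $y_{3+}<y_{2+}$. The new shock advances into each outer wedge faster than the shock it replaces, so absorption is preserved. ∎

Theorem 3 covers the Hayward and loop quantum models. In them, a merger with $\omega=0$ cannot be a limit of smooth solutions of the kind in Proposition 3.

## VI. Application to generally covariant effective models

In this section the sides are vacuum and $Q=0$. The quantities $m$ and $M_\pm$ are then constant along each shell.

### A. The Bardeen model and the Israel condition

Write $h_{\rm B}=1-M/\mathcal A$, with $\mathcal A=(r^2+\zeta^2)^{3/2}/(2r^2)$. Equation (10) gives $W_\pm=[M]/m\mp m/(4\mathcal A)$, so

$$\dot r^2=\frac{[M]^2}{m^2}-1+\frac{M_++M_-}{2\mathcal A}+\frac{m^2}{16\mathcal A^2}. \tag{24}$$

This is the exact equation for the motion computed numerically in [1]. For $\zeta=0$ it is Israel's equation.

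Equation (11) gives $a_+-a_-=m\beta_r$. For $\theta=0$, Eq. (13) then reads

$$[\partial_x\ln N]=-\frac{E^1-2\zeta^2}{2E^1(E^1+\zeta^2)}\,[\partial_xE^1],$$

in agreement with the lapse condition of [1]. Since $h_{\rm B}$ is affine in $M$, consistent gauges exist through all dust collisions in this model.

### B. The loop quantum model

For $h_{\rm L}$ with $\alpha>0$, a mass function solving (2) is

$$M=\frac{r^3}{\alpha}-\frac{r^2}{\sqrt\alpha}\sqrt{W^2-1+\frac{r^2}{\alpha}}\;\cos\frac{\sqrt\alpha K}{r}.$$

Put $k=\sqrt\alpha/r^2$ and $w=M-r^3/\alpha$. Then $h=1-r^2/\alpha+k^2w^2$, and (10) becomes $w''=k^2w$. Hence

$$W_-=\frac{k(w_+-w_-\cosh km)}{\sinh km},\qquad W_+=\frac{k(w_+\cosh km-w_-)}{\sinh km}.$$

Substituting into $\dot r^2=W_-^2-h(r,M_-)$ gives

$$\dot r^2=-1+\frac{k^2[M]^2}{\sinh^2km}+\frac{r^2}{\alpha}\tanh^2\frac{km}{2}+\frac{(M_++M_-)/r-\alpha M_+M_-/r^4}{\cosh^2(km/2)} . \tag{25}$$

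As $\alpha\to0$ this reduces to Israel's equation. For $\alpha>0$ the right-hand side tends to $-1$ as $r\to0$. Every isolated shell therefore stays above a positive radius, and by Theorem 1 it stays timelike.

The metric (18) now has constant curvature. Let $T(m)=e^{km\sigma_1/2}$ and $B(\eta)=e^{\eta\sigma_3/2}$ be its translations and boosts, with $\sigma_1,\sigma_3$ the Pauli matrices. Closure of the merger triangle reads

$$T(m_2)B(\eta)T(m_1)=B(\eta_R)T(m_3)B(\eta_L),$$

where $\eta_L=y_{3-}-y_{1-}$, $\eta_R=y_{2+}-y_{3+}$ and $\omega=\eta-\eta_L-\eta_R$. Set $t_i=\tanh(km_i/2)$. The product and the ratio of the diagonal entries give

$$\cosh km_3=\cosh km_1\cosh km_2+\cosh\eta\,\sinh km_1\sinh km_2,\qquad \omega=\ln\frac{1+t_1t_2e^{\eta}}{1+t_1t_2e^{-\eta}} . \tag{26}$$

For small masses this agrees with (23). As $k\to0$ it gives $\omega=0$ and the GR law $m_3^2=m_1^2+m_2^2+2m_1m_2\cosh\eta$.

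### C. A shell that becomes null

Now take $\alpha<0$, so that $h_{\rm L}$ is concave in $M$. Equation (25) holds with $k=i\bar k$ and $\bar k=\sqrt{|\alpha|}/r^2$, as long as $\bar km<\pi$. Choose $M_-\ge0$ and $[M]>m$. Then $\dot r^2\ge[M]^2/m^2-1>0$. A collapsing shell therefore reaches

$$r_*=\big(\sqrt{|\alpha|}\,m/\pi\big)^{1/2}>0$$

in finite proper time. There $U\to-\infty$, $W_-\to+\infty$ and $W_+\to-\infty$.

Use the advanced Eddington–Finkelstein time on the inner side and the retarded one on the outer side. Their derivatives with respect to $r$ along the shell are $1/[U(W_--U)]$ and $1/[U(W_++U)]$, and both tend to zero. The shell thus becomes null at a regular point of each vacuum geometry. This is independent of the gauge, and it shows that Theorem 1 fails without convexity.

## VII. Conclusion and outlook

We have extended the consistent-gauge problem of [1] from an isolated shell to shocks that absorb dust and collide. A single shock always admits a consistent gauge. All dust collisions do so exactly when $h$ is affine in the mass. In the other models a merger can carry the defect (22), and a Hamiltonian evolution with a Lipschitz metric cannot pass through it. The evolution can instead be continued with the collision law (20).

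For the covariant loop quantum model, Theorems 1 and 3 show that neither absorption nor merging can turn a shock null or spacelike. This statement concerns the covariant dynamics (2), which differs from the equations used in [2].

Our analysis has three limitations. We start from shocks of positive mass, so their birth at a caustic, established for GR in [5], is not treated. Propositions 1 and 3 show that the jump and collision laws are necessary for thin limits, but we do not construct the approximating solutions. Collisions in which both null expansions vanish somewhere are not covered, nor are models with a deformed structure function.

It would be interesting to study null shells in the same way. Formally, Eq. (20) gives $\int_{M_L}^{M_P}dM/h=\int_{M_F}^{M_R}dM/h$ for a null crossing with past and future wedges $P$ and $F$. For affine $h$ this is the relation $h_Lh_R=h_Ph_F$ of [7], while for other $h$ it generally differs. We have not justified this limit here.

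## Appendix A: Field equations from the Hamiltonian

Regard $M$ and $U$ as functions of $(r,K,W)$, with $U\ne0$ on a dense set. Differentiating $U^2=W^2-h$ and using $M_K=rU$ gives

$$U_K=-r\beta,\qquad UU_W+\beta M_W=W,\qquad UU_r+\beta M_r=-\tfrac12h_r . \tag{A1}$$

Matter adds $\Lambda\epsilon$ to $H$ and $-\Lambda^2j$ to $H_x$. The derivative of its smeared Hamiltonian with respect to $\Lambda$ is $-Np$. The constraints are therefore

$$M_r+\frac{rUK_1}{\Lambda}+\frac{M_W}{W}e_1W=Q+\epsilon,\qquad e_1K=\frac{WK_1}{\Lambda}+\frac jr . \tag{A2}$$

Hamilton's equations for $E^1$, $E^2$ and $K$ are, respectively,

$$\begin{aligned}
e_0r&=U,\\
\kappa&=U_r-cU-\frac{r\beta K_1}{\Lambda}+\frac{U_W}{W}e_1W,\\
r\,e_0K&=Q-p-M_r-(a+cW)M_W-jU_W .
\end{aligned} \tag{A3}$$

The last line uses $\delta W=-W\delta\Lambda/\Lambda$, one integration by parts, $M_{KW}=rU_W$, and the second constraint in (A2).

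We now apply the chain rule to $M$ and $U$. Equation (A2) gives the formula for $e_1M$ in (7). The second line of (A3) gives $e_1U-\kappa W=cUW-\beta j$, which equals $e_0W-aU$ by symmetry of the Hessian of $r$. Multiplying that line by $U$ and using (A1) and (A2) gives

$$e_1W-\kappa U=\tfrac12h_r+\beta(Q+\epsilon)+cU^2 .$$

Finally, inserting $e_0K$ and $e_0W$ gives

$$\begin{aligned}
e_0M&=(Q-p)U-j(UU_W+\beta M_W),\\
e_0U&=-\tfrac12h_r+\beta(p-Q)+(a+cW)(UU_W+\beta M_W).
\end{aligned}$$

With (A1) and $W^2-U^2=h$, these are the remaining equations in (7).

## Appendix B: The curvature

Write $r_a=\nabla_ar$ and $D=\partial_r+Q\partial_M$. By (6),

$$P_{ab}:=\nabla_a\nabla_br-g_{ab}\Box r=-\phi g_{ab}+c(r_ar_b-hg_{ab})+\beta\tau_{ab}.$$

The Ricci identity reads $\nabla^aP_{ab}=\frac12Rr_b$. To evaluate the divergence we use $\nabla^a\tau_{ab}=0$ and, for any $F(r,M)$,

$$\nabla_aF=DF\,r_a+F_MS_{ab}r^b,\qquad \nabla^a(r_ar_b-hg_{ab})=-r^aP_{ab},\qquad S_{ac}\tau^c{}_b=-(j^2-\epsilon p)g_{ab}.$$

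The coefficient of $\tau_{ab}r^a$ is $D\beta-c\beta-c_Mh-\phi_M$, which vanishes by (3). The remaining terms are $r_b$ times the right-hand side of (8).
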